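# Many-Body Dissipation of a Confined One-Dimensional Bose Gas Driven by a Fast Obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The response of $N$ trapped bosons with contact repulsion to a fast, smooth obstacle is derived from the full Schrödinger equation, at any fixed $N$ and interaction strength. For a sweep at speed $v$ we prove an asymptotically exact heating law, proportional to Tan's contact. It is nonperturbative in the obstacle, whose height may be any fixed fraction, less than one, of $v^2/2$. A fixed obstacle heats the gas as $v^{-9/2}$, whereas mean-field theory gives at most $v^{-6+\delta}$ for every $\delta>0$. An obstacle of height proportional to $v^2$ heats it as $v^{-1/2}$. Mean-field theory therefore misses the leading dissipation at high speed, although the change in fragmentation vanishes there. For an impurity oscillating at frequency $\omega_D$, the drag force is obtained through an order $\omega_D^{-9/2}$ that has no mean-field counterpart.

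## I. Introduction

Dragging an obstacle through a Bose gas is a standard test of superfluidity. In one-dimensional mean-field (MF) theory, dissipation sets in at a subsonic velocity through the emission of gray solitons [1]. It fades again at high speed, where a smooth obstacle hardly reflects the atoms [2–4]. Experiments have observed this suppression [5,6].

Katsimiga *et al.* [7] studied the many-body (MB) problem numerically for a Gaussian impurity oscillating in a trap. They found three regimes: superfluid flow for slow driving, soliton emission at intermediate frequencies, and restored superfluidity for fast driving. In the last regime they found little fragmentation and good agreement with MF theory. Other work beyond MF treats weak obstacles in linear response [8–10], or subcritical flow by Bogoliubov and truncated Wigner methods [11,12].

Separately, the contact is known to control fast processes. The high-frequency tails of the dynamic structure factor [13] and of the bulk viscosity [14] are proportional to it. Rapid interaction changes produce fractional powers of time [15,16], and a fluid expansion acts like a change of scattering length [17]. These results suggest a power-law drag in linear response. To our knowledge, no high-speed law has been proved for the trapped gas, and none has been proposed for a strong obstacle.

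Here we solve the fast regime of the model of Ref. [7]. Inside the obstacle the gas is briefly compressed or dilated. The two-body cusp of the wavefunction cannot follow this change, and atom pairs are emitted. We compute their energy at full nonlinear strength, with an error bound, and prove that it dominates the MF heating. We use the co-moving formulation of many-body dynamics [18] and the time change familiar from scaling solutions [19]. The new ingredient is a time-dependent pair ansatz whose error is controlled in the energy norm.

Section II introduces the model and the ansatz. Section III derives the heating and the drag force. Section IV discusses fragmentation and observability, and Section V concludes. Appendix A proves the accuracy of the ansatz.

## II. Driving Schemes and Many-Body Ansatz

Set $\hbar=m=1$ and fix $N\ge2$, $g>0$ and $\Omega>0$. The Hamiltonian

$$H=\sum_i\Big[\tfrac12p_i^2+U(x_i)\Big]+g\sum_{i<j}\delta(x_i-x_j)\tag{1}$$

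is defined as a quadratic form on the space $Q$ with norm $\|\psi\|_Q^2=\|\psi\|^2+\|\nabla\psi\|^2+\||x|\psi\|^2$. The gas starts in the ground state $\psi_0>0$, with energy $E_0$ and density $\rho_0$. Define

$$G(x)=\Big\langle\sum_{i<j}\delta(x_i-x)\delta(x_j-x)\Big\rangle_{\psi_0},\qquad \mathcal G=\int G\,dx=\frac{\partial E_0}{\partial g}.$$

Tan's contact is $2g^2\mathcal G$ [20]. By MF theory we mean the Gross–Pitaevskii equation for a normalized orbital with nonlinearity $g(N-1)$, started in its ground state $\psi_{\rm MF}$.

The obstacle is $V=Af$, where $f\not\equiv0$ is real and $|f^{(n)}(x)|\le C_ne^{-cx^2}$ for all $n$. This includes the Gaussian $f=e^{-x^2/2w^2}/(\sqrt{2\pi}w)$. We treat two protocols, each with a small parameter $\varepsilon$, a strength $\lambda$ and a scaled time $s=t/\varepsilon$.

**Sweep.** Here $U=\Omega^2x^2/2$ and $\varepsilon=1/v$. The potential $V(x-s)$ is added for $|s|\le L=(\ln v)^{2/3}$, so the obstacle starts and ends just outside the cloud. Its amplitude may depend on $v$. We require $\lambda=A/v^2\in[A_0v^{-2},\lambda_1]$, with constants $A_0,\lambda_1>0$ and $2\lambda_1\sup f<1$. The last condition excludes classical reflection.

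**Oscillation.** This is the protocol of Ref. [7]. Here $A$ and $B>0$ are fixed, $U=\Omega^2x^2/2+V(x-B)$, $\varepsilon=1/\omega_D$ and $\lambda=\varepsilon^2$. For $0\le s\le2\pi$ we add

$$D(x,s)=V(x-B\cos s)-V(x-B).$$

The total one-body potential is $V_D=U+D$.

We write $\alpha\lesssim\beta$, or $\alpha=\tilde O(\beta)$, for $|\alpha|\le C\beta$ in the oscillation. In the sweep the same symbols mean $|\alpha|\le C_\delta\varepsilon^{-\delta}\beta$ for every $\delta>0$, which absorbs factors $e^{CL}$. *Negligible* means $O(\varepsilon^n)$ for all $n$; an example is $e^{-cL^2}$. Constants may depend on the fixed parameters, including $N$ and $g$.

Let $x=Z(y,s)$ be the classical trajectories in the added potential alone, and let $J=\partial_yZ$. Their action $S$ solves the Hamilton–Jacobi equation for that potential, with $S_x=\partial_tZ$.

For the sweep, put $\mathcal J(x)=\sqrt{1-2V(x)/v^2}$. Let $\zeta'=\mathcal J(\zeta)$, with $\zeta(z)-z\to0$ as $z\to+\infty$. Then

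$$Z=s+\zeta(y-s),\qquad J=\mathcal J(Z-s),\qquad S=v\int_{+\infty}^{x-s}(1-\mathcal J)\,dx'.$$

Behind the obstacle, $Z-y$ tends to the constant $\Delta=\int(\mathcal J^{-1}-1)dx$.

For the oscillation, $\partial_s^2Z=-\varepsilon^2D_x(Z,s)$, starting at rest from $Z=y$. Hence

$$Z=y+\varepsilon^2\xi+O(\varepsilon^4),\qquad \xi=-I^2D_x,\tag{2}$$

also after differentiation. Here $I^\alpha F(s)=\Gamma(\alpha)^{-1}\int_0^s(s-s')^{\alpha-1}F(s')ds'$. In both protocols $J$ is bounded below, and $Z-y$ and its derivatives are $O(\lambda)$.

Define $\chi$ by the unitary change of variables

$$\Psi\big(Z(y_1),\dots,Z(y_N),t\big)=e^{-iE_0t}\prod_i\frac{e^{iS(Z(y_i),t)}}{\sqrt{J(y_i)}}\;\chi(y,s).\tag{3}$$

The phase cancels the added potential, and the moving coordinates cancel the transport term. This gives, exactly, $i\partial_s\chi=\varepsilon(H_L-E_0)\chi$ with

$$H_L=\sum_i\Big[-\tfrac12\partial_i\,a\,\partial_i+U(Z)+q\Big](y_i)+g\sum_{i<j}J^{-1}\delta_{ij}.\tag{4}$$

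Here $a=J^{-2}$, $q=J'^2/(8J^4)+(J'/4J^3)'$ and $\delta_{ij}=\delta(y_i-y_j)$.

At each position $R$ introduce a local time $\tau(R,s)$ with $\partial_s\tau=a$, and write $J-1=b(\tau,R)$.

- For the sweep, take $\tau=-T(Z-s)$ with $T(x)=\int_0^x\mathcal J^{-3}dx'$. Then $b$ depends on $\tau$ alone and has Gaussian decay.
- For the oscillation, take $\tau=\int_0^sa\,ds'$ and $b=0$ for $\tau<0$. Since $D=O(s^2)$, we have $b=O(\tau^4)$, so this extension is $C^3$.

Define the pair function $h(z,R,s)$ by its Fourier transform in $z$,

$$\hat h(k,R,s)=-i\int_0^\infty e^{-ik^2\sigma}\,b\big(\tau(R,s)-\sigma,R\big)\,d\sigma .\tag{5}$$

It solves $i\partial_sh=a\,[-\partial_z^2h+b\,\delta(z)]$. Our ansatz is $\psi_0(1+u)$, where

$$u=\sum_{i<j}u_{ij},\qquad u_{ij}=g\sqrt\varepsilon\;h\Big(\frac{y_i-y_j}{\sqrt\varepsilon},\frac{y_i+y_j}2,s\Big).\tag{6}$$

**Proposition 1.** *For small $\varepsilon$, throughout either protocol, $\chi=\psi_0(1+u)+e$ with*

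$$\|u\psi_0\|\lesssim\lambda\varepsilon^{3/4},\quad\|u\psi_0\|_Q\lesssim\lambda\varepsilon^{1/4},\quad\|e\|\lesssim\lambda\varepsilon,\quad\|e\|_Q\lesssim\lambda\varepsilon^{1/2}.\tag{7}$$

*The MF orbital, transformed in the same way with the chemical potential in place of $E_0$, obeys $\|\chi_{\rm MF}-\psi_{\rm MF}\|_Q\lesssim\lambda\varepsilon$.*

The proof is in Appendix A. There we also show that $\psi_0$ and $\nabla\psi_0$ are bounded by a Gaussian. Below, $\eta=\chi-\psi_0$.

## III. Non-Equilibrium Dynamics at High Speed

### A. Heating by a uniform sweep

The sweep displaces the cloud and starts a dipole oscillation. As in Ref. [7], we do not count this as dissipation. With $P=\sum p_i$ and $X=N^{-1}\sum x_i$, the heating at the final time is

$$W=\langle H\rangle-E_0-\frac{\langle P\rangle^2}{2N}-\frac{N\Omega^2}2\langle X\rangle^2.$$

We define $W_{\rm MF}$ in the same way from the Gross–Pitaevskii energy. Both are invariant under translations and boosts, and are therefore nonnegative.

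**Theorem 1.** *Let*

$$\mathcal N=\int_0^\infty\! d\nu\,\sqrt\nu\;\bigg|\int dx\,\frac{\mathcal J(x)-1}{\mathcal J(x)^3}\,e^{i\nu T(x)}\bigg|^2 .$$

*Then $c\lambda^2\le\mathcal N\le C\lambda^2$ with $c>0$. For every $\delta>0$, uniformly in the allowed amplitudes, as $v\to\infty$,*

$$W=\frac{g^2\,\mathcal G\,\mathcal N}{2\pi\sqrt v}\Big[1+O(v^{-1/4+\delta})\Big],\qquad W_{\rm MF}=O(\lambda^2v^{-2+\delta}).\tag{8}$$

For a fixed obstacle, $\mathcal J-1=-V/v^2+O(v^{-4})$, so

$$W\sim\frac{g^2\mathcal G}{2\pi v^{9/2}}\int_0^\infty\!\sqrt\nu\,|\hat V(\nu)|^2d\nu,\qquad W_{\rm MF}=O(v^{-6+\delta}),\tag{9}$$

where $\hat V(\nu)=\int Ve^{-i\nu x}dx$. For the Gaussian impurity this reads

$$W\sim\frac{\Gamma(3/4)}{4\pi}\,\frac{A^2g^2\mathcal G}{w^{3/2}\,v^{9/2}}.$$

At fixed $\lambda$, Eq. (8) gives $W\propto v^{-1/2}$, with a coefficient that is nonlinear in the obstacle. In every case $W/W_{\rm MF}\to\infty$. No obstacle in our class, whatever its shape, lets the gas pass without heating at high speed.

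The weak-obstacle limit has an independent check. In our notation, the bulk viscosity of Ref. [14] has the tail $g^2G/(2|\omega|^{3/2})$. Inserting it in the linear-response formula for viscous heating, with strain $-V/v^2$, reproduces the coefficient in Eq. (9).

**Proof.** The inner integral in $\mathcal N$ is the complex conjugate of $\hat b(\nu)=\int b\,e^{i\nu\tau}d\tau$. The functions $b/\lambda$, for $0\le\lambda\le\lambda_1$, form a compact family of nonzero real Schwartz functions. This gives the bounds on $\mathcal N$.

*Step 1: few atoms reach the endpoint.* Let $0\le\Theta(y)\le1$ have bounded gradient, vanish for $|y|\le L/4$, and equal one for $|y|\ge L/2$. The continuity equation for $H_L$ gives

$$\Big|\frac d{ds}\|\Theta\chi\|\Big|\le C\varepsilon\,\big\||\nabla\Theta|\,\nabla\chi\big\|.$$

The ansatz and its gradient are negligible for $|y|\ge L/4$, so only $e$ contributes on the right. The initial value of $\|\Theta\chi\|$ is negligible. Hence $\|\Theta\chi\|\lesssim\lambda\varepsilon^{3/2}$.

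*Step 2: return to the laboratory frame.* At $s=L$, translate $\Psi$ back by $\Delta$, which leaves $W$ unchanged. Its energy is

$$\sum_l\Big[\tfrac12\Big\|J^{-1}\Big(\partial_l-\frac{J'}{2J}\Big)\chi+iS_x\chi\Big\|^2+\langle U(Z-\Delta)\rangle_\chi\Big]+g\sum_{i<j}\langle J^{-1}\delta_{ij}\rangle_\chi ,$$

with coefficients in the first sum evaluated at $y_l$. For $|y|\le L/2$ these coefficients differ negligibly from those of $H$.

For $|y|>L/2$ we use $|S_x|\le C\lambda/\varepsilon$. This region contributes, both to the expression above and to $\langle H\rangle_\chi$, at most

$$\tilde O\big(\|e\|_Q^2+\lambda^2\varepsilon^{-2}\|\Theta\chi\|^2\big)=\tilde O(\lambda^2\varepsilon).$$

The translated state has $\langle P\rangle,\langle X\rangle\lesssim\lambda\varepsilon^{1/2}$. Indeed, both vanish in $\psi_0$. Terms linear in $\eta$ are $O(\|\eta\|)$ after integration by parts, quadratic terms are $O(\|\eta\|\|\eta\|_Q)$, and $\|S_x\chi\|\lesssim\lambda\varepsilon^{1/2}$.

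Since $(H-E_0)\psi_0=0$, we conclude that $W=\langle\eta,(H-E_0)\eta\rangle+\tilde O(\lambda^2\varepsilon)$. The ground-state representation $\langle u\psi_0,(H-E_0)u\psi_0\rangle=\frac12\int\psi_0^2|\nabla u|^2$ and Eq. (7) then give

$$W=\tfrac12\int\psi_0^2|\nabla u|^2dy+\tilde O(\lambda^2\varepsilon^{3/4}).\tag{10}$$

*Step 3: the energy of the pairs.* Take $s=L$ and $|R|\le L/2$. Up to an error negligible in $H^1(dz)$, Eq. (5) gives

$$\hat h=-ie^{-ik^2\tau}\hat b(k^2).$$

This is a Schwartz function with seminorms $\lesssim\lambda$. Its inverse transform satisfies

$$\int|\partial_zh|^2dz=\int\frac{dk}{2\pi}k^2|\hat b(k^2)|^2=\frac{\mathcal N}{2\pi}.$$

In Eq. (10), derivatives with respect to $R$ have norm $\lesssim\lambda\varepsilon^{3/4}$ by Eq. (A3), so they contribute $\tilde O(\lambda^2\varepsilon)$. Cross terms between different pairs are also $\tilde O(\lambda^2\varepsilon)$, because they confine two independent relative coordinates to width $\sqrt\varepsilon$.

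Each diagonal term is $g^2\int\psi_0^2|\partial_zh|^2dy$. Replacing $\psi_0^2$ by its value at $y_i=y_j$ costs another $\tilde O(\lambda^2\varepsilon)$, by the bound on $\nabla\psi_0$. The sum over pairs is $g^2\sqrt\varepsilon\,\mathcal G\mathcal N/2\pi$, as claimed.

*Step 4: mean field.* With the MF bound of Proposition 1, Step 1 gives $\|\Theta\chi_{\rm MF}\|\lesssim\lambda\varepsilon^2$. As in Step 2, the energy of the translated orbital then equals that of $\chi_{\rm MF}$ up to $\tilde O(\lambda^2\varepsilon^2)$. The energy is stationary at $\psi_{\rm MF}$ among normalized orbitals, so the excess energy of $\chi_{\rm MF}$ is $O(\|\chi_{\rm MF}-\psi_{\rm MF}\|_Q^2)$. Thus $W_{\rm MF}\lesssim\lambda^2\varepsilon^2$. ∎

### B. Drag force on the oscillating impurity

Reference [7] measures dissipation by $F_d=\int\rho\,\partial_xV_D\,dx$. More generally, let $n_\varphi(s)=\int\varphi(x)\rho(x,s)dx$, where $\varphi$ is real and all its derivatives of order at least one are bounded. Primes denote spatial derivatives.

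**Theorem 2.** *For the oscillation, uniformly in $0\le s\le2\pi$,*

$$\begin{aligned}n_\varphi(s)={}&n_\varphi(0)+\omega_D^{-2}\!\int\!\rho_0\varphi'\xi\,dx+\omega_D^{-4}I^2M_\varphi\\&-\frac{g^2}{\sqrt2}\,\omega_D^{-9/2}\!\int\! G\,\varphi''\,I^{9/2}D_{xx}\,dx+O(\omega_D^{-19/4}),\end{aligned}\tag{11}$$

*where*

$$\begin{aligned}M_\varphi(s)={}&\Big\langle\sum_ip_i(\xi\varphi'''-2\xi'\varphi'')p_i\Big\rangle_{\psi_0}+g\!\int\! G(\xi\varphi'''-\xi'\varphi'')\,dx\\&+\int\!\rho_0\Big[\varphi''(\partial_s\xi)^2+\tfrac12(\varphi''\xi'')'-\xi\big(\tfrac14\varphi''''+\varphi'V_D'\big)'\Big]dx .\end{aligned}$$

*The remainder depends on $\varphi$ only through the bounds on its derivatives. In MF theory the first line of Eq. (11) holds with MF ground-state averages and remainder $O(\omega_D^{-5})$. The half-integer term is absent.*

The drag force follows by taking $\varphi=\partial_xV_D$, frozen at the observation time. Its half-integer term is

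$$-\frac{g^2}{\sqrt2}\,\omega_D^{-9/2}\int G(x)\,V'''(x-B\cos s)\,I^{9/2}D_{xx}(x,s)\,dx .$$

It does not vanish identically. For small $s$ the integral behaves as $Bs^{13/2}\,\Gamma(15/2)^{-1}\int G\,V'''(x-B)^2dx>0$. In this protocol the lower orders are also present, because the accelerating impurity gives the atoms a position-dependent kick.

**Proof.** Two commutators with the Hamiltonian give the virial identity $\partial_s^2n_\varphi=\varepsilon^2\langle\mathcal O\rangle_\Psi$, with

$$\mathcal O=\sum_i\Big[p_i\varphi''p_i-\tfrac14\varphi''''-\varphi'V_D'\Big]+g\sum_{i<j}\varphi''\delta_{ij}.$$

It holds for solutions in $Q$. To see this, conjugate the Hamiltonian by the unitary flow of the vector field $\varphi'$, which preserves $Q$, and differentiate at zero flow parameter. Also $\partial_sn_\varphi(0)=0$, since $\psi_0$ is real.

Insert Eq. (3). The phase has $S_x=\varepsilon\partial_s\xi+O(\varepsilon^3)$. Its square contributes $\varepsilon^2\int\rho_0\varphi''(\partial_s\xi)^2+O(\varepsilon^4)$. Its cross term with the current of $\chi$ is $O(\varepsilon\|\eta\|)=O(\varepsilon^{15/4})$.

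The change of coordinates alters the form $\mathcal O$ by $O(\varepsilon^2)$ on $Q$. Expanding it with Eq. (2) gives the remaining terms of $M_\varphi$. Stationarity of $\psi_0$ gives $\langle\mathcal O\rangle_{\psi_0}=-\int\rho_0\varphi'D_x$. Since $\|\eta\|_Q\lesssim\varepsilon^{9/4}$, we obtain

$$\langle\mathcal O\rangle_\Psi=-\int\rho_0\varphi'D_x\,dx+\varepsilon^2M_\varphi+2\,{\rm Re}\langle\mathcal O\psi_0,\eta\rangle+O(\varepsilon^{15/4}).\tag{12}$$

By the cusp relation (A1), the kinetic part of $\mathcal O\psi_0$ has the singular term $-2g\sum\varphi''\delta_{ij}\psi_0$. Thus $\mathcal O\psi_0$ equals $-g\sum\varphi''\delta_{ij}\psi_0$ plus an $L^2$ function. Three contributions to $\langle\mathcal O\psi_0,\eta\rangle$ are $O(\varepsilon^{11/4})$:

- that of the $L^2$ function, by Eq. (7);
- that of $e$, by the trace inequality $\langle\delta_{ij}\rangle_e\le C\|e\|\|\nabla e\|$;
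- that of $u_{lm}$ on the plane $y_i=y_j$ of a different pair, by the $L^2$ bound on $h$ in Appendix A.

Therefore

$$2\,{\rm Re}\langle\mathcal O\psi_0,\eta\rangle=-2g^2\sqrt\varepsilon\int G\varphi''\,{\rm Re}\,h(0,x,s)\,dx+O(\varepsilon^{11/4}).$$

The Fresnel integral in Eq. (5) gives $h(0,x,s)=-i\int_0^\infty(4\pi i\sigma)^{-1/2}b(\tau-\sigma,x)\,d\sigma$. By Eq. (2), $b(\tau-\sigma,x)=\varepsilon^2\xi'(x,s-\sigma)+O(\varepsilon^4)$, with $\xi=0$ at negative times. Hence

$${\rm Re}\,h(0,x,s)=-\frac{\varepsilon^2}{2\sqrt2}I^{1/2}\xi'+O(\varepsilon^4).$$

Substituting in Eq. (12) and integrating twice in $s$ proves Eq. (11).

In MF theory the same virial identity holds, with $G$ replaced by $N(N-1)/2$ times the fourth power of the orbital's modulus. All terms involving $\chi_{\rm MF}-\psi_{\rm MF}$ are then $O(\varepsilon^3)$ by Proposition 1, which gives the last assertion. ∎

## IV. Fragmentation and Observability

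The map (3) applies the same one-body unitary to every atom. The natural populations $n_i$ of $\Psi$, normalized to sum to one, therefore equal those of $\chi$. Proposition 1 gives

$$|n_i-n_i^{\rm initial}|\le2\|\eta\|\lesssim\lambda\varepsilon^{3/4}.$$

This proves the suppression of induced fragmentation at high frequency reported in Ref. [7], with the bound $O(\omega_D^{-11/4})$. Theorem 1 shows that such suppression does not validate MF theory for the heating. The emitted pairs are rare, but each carries an energy of order $v/w$.

The following estimate is heuristic and is not part of the theorems. For $N=100$, $g=1$, $\Omega=0.1$ and $w=0.1$, as in Ref. [7], the Thomas–Fermi profile gives $\mathcal G\approx120$. The pair heating then overtakes the Born reflection energy $2NA^2e^{-4w^2v^2}$ near $v\approx17$. This exceeds the largest speed shown there, $v=12.5$, so the simulations do not conflict with our results. In a waveguide, the one-dimensional description also requires $v/w$ to be small compared with the transverse frequency.

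## V. Conclusions & Future Work

A fast smooth obstacle heats a trapped one-dimensional Bose gas through pair emission, according to Eq. (8). The law holds at every fixed particle number and repulsion, and for obstacle heights up to any fixed fraction, less than one, of the classical reflection threshold. The gas enters only through its contact and the obstacle only through the explicit functional $\mathcal N$. Dissipation does vanish as $v\to\infty$, but more slowly than MF theory allows. The same mechanism adds a half-integer power to the drag on an oscillating impurity.

The error constants are not uniform in $N$ or $g$, so the thermodynamic and Tonks–Girardeau limits remain open. We have not treated the soliton regime or the lower critical velocity. Another natural problem is the approach to the reflection threshold, where $\mathcal J$ vanishes and the co-moving frame becomes singular.

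## Appendix A: Ingredients and Accuracy of the Ansatz

We prove Proposition 1.

**1. The ground state.** For bounded Lipschitz weights $\gamma$,

$$\langle\gamma\psi_0,(H-E_0)\gamma\psi_0\rangle=\tfrac12\||\nabla\gamma|\psi_0\|^2.$$

Taking $\gamma=\exp\min(c|y|^2,n)$ with $c<\Omega/2$ and letting $n\to\infty$ gives Agmon's bound $e^{c|y|^2}\psi_0\in L^2$.

Remove the cusps by writing $\psi_0=e^\Lambda\tilde\psi$, with $\Lambda=\frac g2\sum_{i<j}(1-e^{-|y_i-y_j|})$. The delta functions cancel in the equation for $\tilde\psi$. What remains is a Laplace equation with bounded drift and a potential of at most quadratic growth.

Interior elliptic estimates [21], iterated with Sobolev embedding, bound the $W^{2,p}$ norm of $\tilde\psi$ on each unit ball, for any $p<\infty$. The bound is a polynomial in $|y|$ times the $L^2$ norm on the doubled ball. Consequently $\psi_0+|\nabla\psi_0|\le Ce^{-c|y|^2}$, and $\nabla\psi_0$ is Hölder continuous within each ordering sector of the coordinates. Moreover,

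$$\partial_l^2\psi_0=g\sum_{m\ne l}\delta_{lm}\psi_0+Y_l,\qquad Y_l\in L^2.\tag{A1}$$

Applying $H_L-H$ to $\psi_0$, and using $J^{-1}-J^{-2}=ab$, gives

$$(H_L-E_0)\psi_0=g\sum_{i<j}ab\,\delta_{ij}\psi_0+Y,\qquad\|Y\|+\|\partial_sY\|\le C\lambda.\tag{A2}$$

**2. The pair function.** In Eq. (5), $\partial_s$ and $\partial_R$ act only on $b$. After integration by parts, $k\partial_k$ acts on the amplitude as $-2\partial_\sigma(\sigma\,\cdot)$.

Let $\mathcal D$ be a product of at most two of these three operators. Then $\mathcal D\hat h$ has the form (5) with a $C^1$ amplitude. Estimating directly for $|k|\le1$, and integrating by parts once more for $|k|>1$, gives

$$|\mathcal D\hat h|\le C\lambda\,\frac{(1+|R|+|s|)^2}{1+k^2}.$$

Thus $\sup_z|h|$ and the $L^2(dz)$ norms of $h$, $\partial_Rh$, $\partial_zh$ and $z\partial_zh$ are at most $C\lambda(1+|R|+|s|)^2$. The same holds with $\partial_sh$ in place of $h$.

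Put $r=y_1-y_2$, $R=(y_1+y_2)/2$, and let $\mathfrak g$ be any Gaussian in $y$. Rescaling $r$ gives

$$\begin{gathered}\|\mathfrak g\,u_{12}\|+\|\mathfrak g\,\partial_Ru_{12}\|+\|\mathfrak g\,r\partial_ru_{12}\|\lesssim\lambda\varepsilon^{3/4},\\ \|\mathfrak g\,\partial_ru_{12}\|\lesssim\lambda\varepsilon^{1/4},\qquad\sup|\mathfrak g\,u_{12}|\lesssim\lambda\varepsilon^{1/2},\end{gathered}\tag{A3}$$

and likewise for $\partial_su_{12}$. The first two bounds in Eq. (7) follow.

**3. The residual.** Define

$$\|\phi\|_+^2=\|\phi\|^2+\varepsilon\|\nabla\phi\|^2+\varepsilon\||y|\phi\|^2,$$

and let $\|\cdot\|_-$ be the dual norm. The trace inequality gives $\langle\delta_{ij}\rangle_\phi\le C\varepsilon^{-1/2}\|\phi\|_+^2$.

The residual of the ansatz is $\mathcal R=[\varepsilon(H_L-E_0)-i\partial_s]\psi_0(1+u)$. With $a_R=a(R,s)$, the equation for $h$ reads

$$i\partial_su_{12}=\varepsilon a_R\big[-\partial_r^2u_{12}+gb\,\delta(r)\big].$$

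Its source cancels the singular part of Eq. (A2). Hence $\mathcal R=\varepsilon Y+\varepsilon\sum_{i<j}\mathcal R_{ij}$, where

$$\mathcal R_{12}=(H_L-E_0)(u_{12}\psi_0)+\psi_0a_R\partial_r^2u_{12}.$$

Write $a_l=a(y_l,s)$ and use $\partial_{1,2}=\pm\partial_r+\frac12\partial_R$. For $\phi\in Q$,

$$\begin{aligned}\langle\phi,\mathcal R_{12}\rangle={}&\tfrac12\sum_l\langle\partial_l\phi,a_lu_{12}\partial_l\psi_0\rangle+\tfrac14\langle a_1\partial_1\phi+a_2\partial_2\phi,\psi_0\partial_Ru_{12}\rangle\\&+\tfrac12\langle(a_1-a_R)\partial_1\phi-(a_2-a_R)\partial_2\phi,\psi_0\partial_ru_{12}\rangle\\&-\langle\phi,a_R\,\partial_r\psi_0\,\partial_ru_{12}\rangle\\&+\Big\langle\phi,\Big[\sum_l\big(U(Z)+q\big)(y_l)-E_0+g\sum_{l<m}J^{-1}\delta_{lm}\Big]u_{12}\psi_0\Big\rangle .\end{aligned}$$

We have $|a_{1,2}-a_R|\le C|r|$, and the same for its $s$ derivative. Equation (A3) bounds each term:

- The first three are $\lesssim\lambda\varepsilon^{3/4}\|\nabla\phi\|$.
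- The fourth, and the regular part of the fifth, are $\lesssim\lambda\varepsilon^{1/4}\|\phi\|$.
- The contact part is $\lesssim\lambda\varepsilon^{1/2}\,\varepsilon^{-1/4}\|\phi\|_+$.

All are $\lesssim\lambda\varepsilon^{1/4}\|\phi\|_+$, and the same estimates apply after one $s$ derivative. Together with Eq. (A2), this gives

$$\|\mathcal R\|_-+\|\partial_s\mathcal R\|_-\lesssim\lambda\varepsilon.\tag{A4}$$

**4. Propagation of the error.** For small $\varepsilon$, the form $K(s)=1+\varepsilon(H_L-E_0)$ is uniformly equivalent to $\|\cdot\|_+^2$, and $|\langle\phi,\partial_sK\phi\rangle|\le C\|\phi\|_+^2$.

We use Kisyński's theorem [22]: closed coercive forms with a common domain and $C^2$ time dependence generate a unique unitary propagator that preserves this domain. Differentiating $\langle\phi,K\phi\rangle$ along solutions bounds the propagator in $\|\cdot\|_+$ by $Ce^{C|s-s'|}$.

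The error obeys $i\partial_se=(K-1)e+\mathcal R$. Therefore $\tilde e=e+K^{-1}\mathcal R$ obeys

$$i\partial_s\tilde e=(K-1)\tilde e+K^{-1}\mathcal R+i\partial_s(K^{-1}\mathcal R).$$

By Eq. (A4), this source is $\lesssim\lambda\varepsilon$ in $\|\cdot\|_+$.

For the oscillation, $e$ vanishes initially. For the sweep, its initial value is negligible in $Q$. Indeed, at $s=-L$ the functions $Z-y$, $S$, $u$ and their gradients are negligible in $L^2$ on $|y|\le L/2$, the first two uniformly. The map $Z$ preserves the ordering sectors, on which $\nabla\psi_0$ is Hölder continuous. For $|y|>L/2$, the Gaussian decay of $\psi_0$ dominates all powers of $v$.

Duhamel's formula now gives $\|e\|_+\lesssim\lambda\varepsilon$, which contains the last two bounds in Eq. (7).

**5. Mean field.** With $\mu$ the chemical potential, the transformed equation is

$$i\partial_s\chi_{\rm MF}=\varepsilon\Big[-\tfrac12\partial a\partial+U(Z)+q+g(N-1)J^{-1}|\chi_{\rm MF}|^2-\mu\Big]\chi_{\rm MF}.$$

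The orbital $\psi_{\rm MF}$ is smooth, with rapidly decaying derivatives, so its residual is $O(\lambda\varepsilon)$ in the unscaled norm $\|\cdot\|_Q$. The initial error is again zero or negligible.

The argument of part 4 bounds the linear propagator on $Q$ by $Ce^{C|s-s'|}$. The cubic term is locally Lipschitz on $Q$, because $H^1(\mathbb R)$ is an algebra, and it carries a factor $\varepsilon$. Since $\varepsilon Le^{CL}\to0$, Duhamel's formula and Gronwall's inequality give $\|\chi_{\rm MF}-\psi_{\rm MF}\|_Q\lesssim\lambda\varepsilon$. ∎
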